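\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Maximum chordal subgraphs of dense random graphs up to a sublinear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For constant $p$, we determine the maximum size of a chordal subgraph of $G(n,p)$ up to an additive $o(n)$. This proves a conjecture of Krivelevich and Zhukovskii on the second-order term, and disproves their prediction that there is no concentration in an interval of length $o(n)$. We also show that there is no concentration in an interval of length $o(\sqrt n\ln n)$.
\end{abstract}

\section{Introduction}

A graph is {\it chordal} if all its induced cycles are triangles. Equivalently~\cite{Golumbic}, it has a {\it perfect elimination ordering}: an ordering of the vertices in which the earlier neighbours of each vertex form a clique. The problem of finding a large chordal subgraph in a graph with given numbers of vertices and edges goes back to Erd\H{o}s and Laskar~\cite{EL}, and was solved asymptotically by Gishboliner and Sudakov~\cite{GS}.

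We study the random version of the problem, which was proposed by Gishboliner. Fix $p\in(0,1)$, and let $X_n$ be the maximum number of edges in a chordal subgraph of $G_n\sim G(n,p)$. General results on hereditary families~\cite{AKS,CLMZ} give only $X_n\leq n^{2-\varepsilon}$ whp\footnote{With probability tending to 1 as $n\to\infty$.}. The asymptotics of $X_n$ were found by Krivelevich and Zhukovskii~\cite{KZ}. Put $q=1-p$ and $b=1/p$, let $\rho\in(\max\{1/2,p\},1)$ be the solution of
\begin{equation}
\rho\ln\frac{\rho}{p}+(1-\rho)\ln\frac{1-\rho}{q}=\frac12\ln b,
\label{eq:rho}
\end{equation}
and let $\gamma=2\rho$. They proved that whp
$$
|X_n-\gamma n\log_b n|\leq 10n\log_b\ln n,
$$
which, as far as we know, is the best estimate to date. They conjectured that the second-order term is $cn\log_b\ln n+O(n)$ for some constant $c$. They also suggested that no interval of length $o(n)$ contains $X_n$ whp.\\

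We prove the conjecture and find $c$. Let
$$
z=\frac{\rho q}{(1-\rho)p},\qquad M=q+pz=\frac{q}{1-\rho}.
$$

\begin{theorem}
Let $p=\mathrm{const}\in(0,1)$ and $c=-\gamma-\frac32\log_z b$. There is $C=C(p)$ such that whp
$\left|X_n-\gamma n\log_b n-cn\log_b\ln n\right|\leq Cn$.
\label{th:second}
\end{theorem}

For $p=1/2$ we get $c=-2.277\ldots$. Theorem~\ref{th:second} follows from a result that identifies the linear term as well. Let $\ell=\log_b n$ and $\mu_j=\binom nj p^{\binom j2}$, and let $k$ be the largest integer with $\mu_k\geq n$. Set
$$
N=\frac{n}{2(\gamma-1)\ell^2},\qquad
s=\log_z\frac{NM^k}{(1-1/z)\sqrt{2\pi\rho(1-\rho)k}},\qquad
\psi(w)=\EE\left\lfloor s+\log_z\frac{w}{\xi}\right\rfloor,
$$
where $\xi$ is exponential with mean 1.

A family of sets is a {\it hyperforest} if it can be ordered so that each set has at most one vertex in the union of the earlier ones. For an integer $a\geq0$, an {\it $a$-set} is a set of $k+1$ vertices whose non-edges in $G_n$ form a (possibly empty) star with at most $a$ edges. Let $\pi_a$ be the probability that a given $(k+1)$-element set is an $a$-set. Consider the random hypergraph that contains each $(k+1)$-element subset of $[n]$ {\it independently} with probability $\pi_a$, and let $f_a$ be the expected number of sets in its largest hyperforest. Define
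$$
W(x)=x+\rho(M-1)\sum_{a\geq0}(1-\rho)^a\min\left\{x,\frac{f_a}{N}\right\},\qquad
\Phi_n=\max_{x>0}\bigl(\psi(W(x))-x\bigr).
$$

\begin{theorem}
Let $p=\mathrm{const}\in(0,1)$. Then $X_n/n-\Phi_n\stackrel{\PP}\to0$. In particular, $X_n$ is concentrated in an interval of length $o(n)$.
\label{th:main}
\end{theorem}

The numbers $f_a$ matter only just before $k$ jumps. Indeed, $\mu_{k+1}\leq ne^{-\sqrt{\ln n}}$ for all $n$ outside a set of density zero. For such $n$ we have $f_a=o(N)$ for each fixed $a$, and so whp
$$
X_n=n\max_{x>0}\bigl(\EE\lfloor s+\log_z(x/\xi)\rfloor-x\bigr)+o(n).
$$
Although the fluctuations of $X_n$ are sublinear, they can be polynomially large.

\begin{theorem}
Let $p=\mathrm{const}\in(0,1)$. There is $\varepsilon=\varepsilon(p)>0$ with the following property. If $I_n$ are intervals such that $\PP(X_n\in I_n)\geq0.9$ for all large $n$, then $I_n$ has length at least $\varepsilon\sqrt n\ln n$ for infinitely many $n$.
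\label{th:non}
\end{theorem}

The lower bound in Theorem~\ref{th:main} optimises the construction of~\cite{KZ}: choose some large cliques, and join every other vertex to its neighbours in the best of them. With $xN$ cliques of size $k$, a joined vertex brings about $\psi(x)$ edges on average, while the cliques themselves cause a deficit of about $xn$ edges. The function $W$ accounts for the limited supply of cliques and near-cliques of size $k+1$.

The main work is the upper bound. We use elimination trees as in~\cite{KZ}. However, a single union bound over all trees does not see the deficit caused by a large clique. We therefore split the tree into three parts and treat each by a different union bound. The key point is that the subtree spanned by the large cliques has very few possible shapes, which forces it to have at most about $\ell$ edges per vertex, rather than $\gamma\ell$.

Theorems~\ref{th:second} and~\ref{th:main} are proved in Section~\ref{sc:main}. In Section~\ref{sc:non} we prove Theorem~\ref{th:non}, using the planting method that Heckel~\cite{Heckel} and Heckel and Riordan~\cite{HR} developed for the chromatic number. Section~\ref{sc:remarks} discusses what remains open.

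\section{The linear term: proofs of Theorems~\ref{th:second} and~\ref{th:main}}
\label{sc:main}

\subsection{Preliminaries}

Implicit constants may depend on $p$. We write $\Gamma(v)$ for the neighbourhood of $v$ in $G_n$, and put
$$
\lambda=\ln\ln n,\qquad R=\lceil\lambda^2\rceil.
$$
By Stirling's formula, $k=2\ell-2\log_b\ln n+O(1)$. Also, $\mu_{j+1}/\mu_j=n^{-1+o(1)}$ for $j=k+o(\ell)$. Hence $\mu_k\leq n^{2+o(1)}$, $\mu_{k+2}\leq n^{o(1)}$ and $\mu_{k+3}\leq n^{-1+o(1)}$.

The left-hand side of~\eqref{eq:rho} equals $\rho\ln z-\ln M$, so $z^\gamma=bM^2$. This gives
\begin{equation}
s=\gamma\log_b n-\gamma\log_b\ln n-\tfrac32\log_z\ln n+O(1).
\label{eq:s}
\end{equation}
We will also need that $z>b$. The left-hand side of~\eqref{eq:rho} increases in $\rho$ on $[p,1)$. Its value at $1/(1+q)>p$ is
$$
\frac12\ln b+\frac{p\ln b}{2(1+q)}-\ln(1+q)<\frac12\ln b,
$$
since $p\ln b\leq q\leq(1+q)\ln(1+q)$. Thus $\rho>1/(1+q)$, which is equivalent to $z>b$.

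For an integer $t$, we have
\begin{equation}
\PP\bigl(\lfloor s+\log_z(w/\xi)\rfloor<t\bigr)=e^{-wz^{s-t}},\quad\text{and so}\quad
\psi'(w)=\sum_{t\in\mathbb Z}z^{s-t}e^{-wz^{s-t}}.
\label{eq:psi}
\end{equation}
On compact subsets of $(0,\infty)$, the functions $\psi'$, $1/\psi'$ and $\psi''$ are bounded uniformly in $n$. Since $x\leq W(x)\leq Mx$, we have $\psi(W(x))-x=s+\log_zx-x+O(1)$ for all $x>0$. Therefore $\Phi_n=s+O(1)$, and the maximum is attained in an interval $[x_0,x_1]\subset(0,\infty)$ that depends only on $p$. By~\eqref{eq:s}, Theorem~\ref{th:main} implies Theorem~\ref{th:second}.\\

We use the inequalities of Harris, Efron--Stein and Bennett (see~\cite{BLM}). The last one implies that a sum of at most $n$ independent variables, with values in $[0,K]$ and variances at most $V$, falls $u$ below its mean with probability at most $\exp\left(-\frac{u}{2K}\ln\left(1+\frac{uK}{nV}\right)\right)$. We also use the following form of Janson's inequality.

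\begin{thm}[Riordan, Warnke~\cite{RW}]
Let $A_i$ be increasing events determined by finitely many independent bits. Let $\mu=\sum\PP(A_i)$, and let $\Delta$ be the sum of $\PP(A_i\cap A_j)$ over ordered pairs $i\neq j$ of dependent events. Then no $A_i$ occurs with probability at most $\exp(-\mu^2/(\mu+\Delta))$.
\label{th:RW}
\end{thm}

For a graph $F$, let $P_F(t)$ be the probability that a $p$-random subset of $V(F)$ contains a $t$-clique of $F$. Let $F_a$ be $K_{k+1}$ with the edges of an $a$-edge star removed; this graph is chordal. Its {\it weight} is
$$
w_a=1+(M-1)(1-\rho)^a.
$$
We also put $F_\infty=K_k$ and $w_\infty=1$, and call $k$-cliques of $G_n$ {\it $\infty$-sets}. Note that
\begin{equation}
W(x)=x+\sum_{a\geq0}(w_a-w_{a+1})\min\{x,f_a/N\}.
\label{eq:W}
\end{equation}

\begin{claim}
If $F$ has at most $k+2$ vertices, then $P_F(t)=O(z^{s-t}/N)$ for all integers $t$. Moreover, uniformly for $|t-s|\leq2\lambda$,
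\begin{enumerate}
\item $P_{F_a}(t)=(w_a+o(1))z^{s-t}/N$ for every fixed $a\leq\infty$;
\item $P_F(t)\leq(1+o(1))z^{s-t}/N$ if $F$ is a chordal graph on $k+1$ vertices whose non-edges do not form a star.
\end{enumerate}
\label{cl:bin}
\end{claim}

\begin{proof}
We have $\PP(\Bin(h,p)=t)=M^hz^{-t}\,\PP(\Bin(h,\rho)=t)$. The last probability is $O(h^{-1/2})$, which gives the first assertion. Since $s=\rho k+O(\lambda)$, the local limit theorem gives, for $h\in\{k,k+1\}$ and $|t-s|\leq 2\lambda$,
$$
\PP(\Bin(h,p)\geq t)\sim\frac{\PP(\Bin(h,p)=t)}{1-1/z}\sim\frac{M^{h-k}z^{s-t}}{N}.
$$
This settles the case $a=\infty$.

Let $F$ have $k+1$ vertices, and let $D$ be a set of a bounded number of its non-edges. Let $\beta$ be the probability that a $\rho$-random set contains a pair from $D$. A uniformly random $t$-subset of $V(F)$ contains such a pair with probability $\beta+o(1)$, and then it is not a clique. Since $M(1-1/z)=(M-1)/\rho$, we get
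$$
P_F(t)\leq\bigl(M-(M-1)\beta/\rho+o(1)\bigr)z^{s-t}/N.
$$
For $F=F_a$ and $D$ the whole star, this is an equality, and $\beta=\rho(1-(1-\rho)^a)$. This proves part~1.

In part 2, the non-edges contain a triangle or two disjoint pairs. In the latter case they contain a path with three edges, because $F$ has no induced $C_4$. For both the triangle and the path, $\beta=3\rho^2-2\rho^3\geq\rho$, as $\rho>1/2$.
\end{proof}

Let $h=k+o(\ell)$, and let $E_i$ be the expected number of ordered pairs of $h$-cliques with exactly $i$ common vertices. Then
\begin{equation}
E_i\leq\mu_h^2\left(h^2b^{(i-1)/2}/n\right)^i,\qquad
E_{h-i}\leq\mu_h\left(hnp^{h-(i+1)/2}\right)^i.
\label{eq:overlap}
\end{equation}
Both expressions in brackets are at most $n^{-1/2+o(1)}$ for $i\leq h/2$, and are $n^{-1+o(1)}$ for bounded $i$.

Call a clique {\it large} if it has at least $k-R$ vertices. Call two large cliques {\it equivalent} if they share more than $k-5R$ vertices.

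\begin{claim}
Whp in $G_n$
\begin{enumerate}
\item this is an equivalence relation, and non-equivalent large cliques share fewer than $7R$ vertices;
\item the union of the cliques in any class has at most $k+2$ vertices, with equality for at most $\sqrt n$ classes.
\end{enumerate}
\label{cl:cliques}
\end{claim}

\begin{proof}
For $h=k+O(1)$, the expected number of $h$-element sets with at most $7R^2$ non-edges is $\mu_hn^{o(1)}$. So whp there are none for $h=k+3$, and at most $\sqrt n$ for $h=k+2$. In particular, all cliques have at most $k+2$ vertices.

Two large cliques whose intersection has size in $[7R,k-5R]$ contain two $(k-R)$-cliques with the same intersection. Since $\mu_{k-R}\leq n^{(1+o(1))R}$, whp there is no such pair by~\eqref{eq:overlap}. Transitivity follows, as $2(k-5R)-(k+2)\geq 7R$.

Fix a large clique $K$. Every other vertex in the union of its class has at most $5R+2$ non-neighbours in $K$. So a subset of this union that contains $K$ and has at most $k+3$ vertices spans at most $7R^2$ non-edges. Part 2 follows, since large cliques inside one $(k+2)$-element set are equivalent.
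\end{proof}

Let $\nu_a$ be the expected number of $a$-sets. Thus $\nu_\infty=\mu_k\gg N$, $\nu_0=\mu_{k+1}$, and $\nu_a=\Theta(k^{a+1}\mu_{k+1})$ for fixed finite $a\geq1$. In particular, $f_a\leq\nu_a\ll\nu_{a+1}$ for fixed finite $a$. By passing to subsequences, we may assume in the proof of Theorem~\ref{th:main} that, for every $a$, one of $\nu_a=o(N)$, $\nu_a=\Theta(N)$, $\nu_a\gg N$ holds.

A family of sets is {\it linear} if any two members share at most one vertex. Its {\it components} are those of its intersection graph. The members of a linear family are $a$-sets independently of each other.

\begin{claim}
Fix $a\leq\infty$ and $C>0$.
\begin{enumerate}
\item If $\nu_a\gg N$, then whp, for every hyperforest of at most $CN$ $a$-sets, there is an $a$-set disjoint from all its members. If moreover $a$ is finite, then $f_a\gg N$.
\item If $\nu_a=\Theta(N)$, then whp
\begin{enumerate}
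\item the largest hyperforest of $a$-sets has $f_a+o(N)$ members;
\item the family of all $a$-sets becomes linear after deleting $o(N)$ members, and in any linear family of $a$-sets each vertex lies in fewer than $k$ members;
\item every linear family of $a$-sets whose components have at most $2k^3$ members has at most $f_a+o(N)$ members.
\end{enumerate}
\end{enumerate}
\label{cl:forests}
\end{claim}

\begin{proof}
Write $\nu=\nu_a$. By~\eqref{eq:overlap}, the expected number $\Delta$ of ordered pairs of distinct $a$-sets with at least two common vertices satisfies
\begin{equation}
\Delta\leq n^{o(1)}\left(\nu^2/n^2+\nu/n\right).
\label{eq:Delta}
\end{equation}

{\it Part 1.} The expected number of hyperforests in question is at most
$$
\sum_{j\leq CN}\frac{\nu^j}{j!}\leq\left(\frac{e\nu}{CN}\right)^{CN}=\exp\left(o(\min\{\nu,n^{3/2}\})\right).
$$
Each covers $O(n/k)$ vertices, so a fraction $\Omega(1)$ of all sets of the relevant size avoid it. By Theorem~\ref{th:RW} and~\eqref{eq:Delta}, the probability that none of these is an $a$-set is $\exp(-\Omega(\min\{\nu,n^{3/2}\}))$. This event is independent of the edges inside the hyperforest, so the union bound applies. The same argument works for the independent hypergraph and every $C$, which gives $f_a\gg N$.

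{\it Part 2(a).} We use a Lindeberg-type replacement. List the $(k+1)$-element sets as $Q_1,Q_2,\ldots$, and write $j\sim i$ if $j\neq i$ and $|Q_i\cap Q_j|\geq2$. Let $\alpha_i$ indicate that $Q_i$ is an $a$-set. Let $\beta_i$ be independent Bernoulli$(\pi_a)$ variables, independent of $G_n$. For a 0/1 vector, let $g$ be the absolute difference between $f_a$ and the size of the largest hyperforest in the corresponding family. The discrete derivatives of $g$ satisfy $|\partial_ig|\leq1$, and $\EE g(\beta)\leq\sqrt\nu$ by the Efron--Stein inequality.

Replace the $\beta_i$ by the $\alpha_i$ one at a time. The $i$-th step changes the expectation of $g$ by $\EE[(\alpha_i-\beta_i)\partial_ig(\zeta)]$, where $\zeta_j=\alpha_j$ for $j<i$ and $\zeta_j=\beta_j$ for $j>i$. If we set all $\zeta_j$ with $j\sim i$ to zero, this expectation vanishes by independence. So its absolute value is at most
$$
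2\sum_{j\sim i}\EE[(\alpha_i+\beta_i)\zeta_j]\leq4\sum_{j\sim i}\EE[\alpha_i\alpha_j],
$$
by Harris's inequality. Thus $\EE g(\alpha)\leq\sqrt\nu+4\Delta=o(N)$.

{\it Part 2(b).} The first assertion follows from~\eqref{eq:Delta}. The second fails with probability at most $n((k+1)\nu/n)^k=o(1)$.

{\it Part 2(c).} This is a hypergraph analogue of a result of Janson and Thomason~\cite{JT}. Put $h=k+1$. The {\it overlap} of $j$ sets of size $h$ is $jh$ minus the size of their union. For $j\leq2k^3$ and $r\geq j$, the expected number of linear families of $j$ $a$-sets with overlap at least $r$ is at most
$$
\frac{\nu^j}{j!}\binom{jh}{r}\left(\frac{2jh}{n}\right)^r
\leq\left(\frac{e\nu}{j}\right)^j\left(\frac{2ejh^2}{n}\right)^r\leq e^{O(j)}n^{-(r-j)/2}.
$$
Hence whp all such families with $j\geq\sqrt\ell$ have overlap less than $j+j/\sqrt\ell$, and at most $\sqrt n$ families with $j<\sqrt\ell$ have overlap at least $j$.

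Order a component with $j$ members and overlap $r$ so that each set after the first meets an earlier one. At most $r-j+1$ sets have two or more vertices in the union of the earlier ones, and deleting them leaves a hyperforest. Thus a family as in (c) becomes a hyperforest after deleting at most a $2/\sqrt\ell$ fraction of its members and at most $\sqrt{n\ell}$ further members. Now apply (a).
\end{proof}

\subsection{Lower bound}

Let $x\in[x_0,x_1]$ attain the maximum in the definition of $\Phi_n$, and let $m=\lfloor xN\rfloor$. Let $a\leq\infty$ be the least index with $\nu_a\gg N$.

If $1\leq a<\infty$ and $\nu_{a-1}=\Theta(N)$, then Claim~\ref{cl:forests}.2 gives whp a hyperforest of $m'=\min\{m,f_{a-1}\}-o(N)$ $(a-1)$-sets, where $m'\leq m$ is deterministic. Otherwise, put $m'=0$. By Claim~\ref{cl:forests}.1, whp we can add $m-m'$ $a$-sets, each disjoint from all previous sets.

So whp $G_n$ contains a {\it base}: a union of $m'$ copies of $F_{a-1}$ and $m-m'$ copies of $F_a$, whose vertex sets form a hyperforest with all degrees less than $k$. A base is chordal. By~\eqref{eq:W} and the choice of $a$, the weights of its $m$ graphs sum to $(W(x)+o(1))N$.

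Fix a possible base on a set $U\subset[n]$. For $v\notin U$, let $Y_v$ be the size of the largest clique of the base inside $\Gamma(v)$. These variables are independent, identically distributed, and independent of $G_n[U]$.

Let $|t-s|\leq2\lambda$, and let $A_i$ be the event that $\Gamma(v)$ contains a $t$-clique of the $i$-th graph. Each graph meets at most $k(k+1)$ others. If the $i$-th and $j$-th graphs share a vertex $u$, then
$$
\PP(A_i\cap A_j)\leq\PP(A_i)\,\PP(A_j\mid u\in\Gamma(v))\leq b\,\PP(A_i)\PP(A_j).
$$
By Claim~\ref{cl:bin} and Theorem~\ref{th:RW},
$$
\PP(Y_v<t)\leq\exp\left(-(W(x)+o(1))z^{s-t}\right).
$$
For $t=\lceil s-2\lambda\rceil$ this is $o(\ell^{-2})$. Also, $0\leq Y_v\leq k+1$, and $\PP(Y_v\geq t)=O(z^{s-t})$ for all $t$. Comparing with~\eqref{eq:psi}, we obtain
$$
\EE Y_v\geq\psi(W(x))-o(1),\qquad \mathrm{Var}\,Y_v=O(1).
$$

Fix $\varepsilon>0$. By Bennett's inequality, $\sum_{v\notin U}Y_v$ falls $\varepsilon n$ below its mean with probability $\exp(-\Omega(n\lambda/\ell))$. The graphs in a base are edge-disjoint, so the expected number of bases in $G_n$ is at most $n^{3m}=\exp(O(n/\ell))$. Hence whp this happens for no base in $G_n$.

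Take a base in $G_n$ and join each $v\notin U$ to a clique of the base of size $Y_v$ inside $\Gamma(v)$. The resulting graph is chordal. Since $k\sim2\ell$ and $\psi(W(x))\sim\gamma\ell$, its number of edges is at least
$$
m\binom k2+\bigl(n-m(k+1)\bigr)\bigl(\psi(W(x))-o(1)\bigr)-\varepsilon n
=n\bigl(\psi(W(x))-x-\varepsilon-o(1)\bigr).
$$
Thus whp $X_n/n\geq\Phi_n-o(1)$.

\subsection{Upper bound}
\label{sc:ub}

Assume that $G_n$ has the properties from Claim~\ref{cl:cliques}. Let $T$ be a tree on $\{0\}\cup[n]$ rooted at $0$, and let $v^-$ denote the parent of $v$. Define the {\it bags} by
\begin{equation}
K_0=\emptyset,\qquad K_v=\{v\}\cup\bigl(\Gamma(v)\cap K_{v^-}\bigr),
\label{eq:bags}
\end{equation}
and put $d(v)=|K_v|-1$. Let $H=H(T)\subset G_n$ be the graph in which every $v$ is joined to the other vertices of $K_v$. By induction, bags are cliques of $H$. So $H$ is chordal and has $\sum_v d(v)$ edges.

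Conversely, take a chordal subgraph of $G_n$ with a perfect elimination ordering. Let $v^-$ be the last earlier neighbour of $v$, or $0$ if there is none. By induction, all earlier neighbours of $v$ lie in $K_v$. Therefore $X_n=\max_T\sum_vd(v)$.

Call a vertex {\it large} if its bag is large. We partition $[n]$ into three sets:
\begin{itemize}
\item $S$ consists of the large vertices and their ancestors in $[n]$;
\item $L$ consists of the leaves of $T$ that are outside $S$ and have a large parent;
\item $B$ consists of all other vertices.
\end{itemize}
Group the large bags into equivalence classes, and call the union of each group a {\it cluster}. Clusters have at most $k+2$ vertices, so different groups give different clusters. Let $m$ be the number of clusters and $U\subset S$ their union. Put $x=m/N$ and $\sigma=|S|$. For each cluster, {\it mark} one large vertex whose bag belongs to its group.

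The {\it skeleton} of $T$ is the tree induced on $S\cup\{0\}$, together with its bags. It determines $H[S]$ and the clusters. Call a tree with bags {\it admissible} if it is a skeleton for some graph on $[n]$ with the properties from Claim~\ref{cl:cliques}. The set of admissible skeletons is deterministic. All error terms below are uniform over trees and skeletons.

We begin with a standard separator argument.

\begin{claim}
For every integer $r\geq1$, there are a partition of $[n]$ into sets $V_i$, each with at most $2r$ marked vertices, and sets $Z_i$ with $\sum|Z_i|\leq(k+2)m/r$, such that $K_v\subset V_i\cup Z_i$ for all $v\in V_i$.
\label{cl:partition}
\end{claim}

\begin{proof}
While the tree has at least $r$ marked vertices, take a vertex $u$ farthest from the root with at least $r$ marked proper descendants. The subtree of each child of $u$ has at most $r$ marked vertices. So a union of some of these subtrees has between $r$ and $2r$ of them. Remove this union as the next $V_i$, and put $Z_i=K_u$. There are at most $m/r$ such steps. The remaining vertices form the last part, with $Z_i=\emptyset$. The inclusion follows from~\eqref{eq:bags}.
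\end{proof}

\begin{claim}
Every admissible skeleton satisfies $\sigma\geq(1-o(1))km$. For each $\sigma$, there are at most $e^{R^2\sigma}$ admissible skeletons up to relabelling of the vertices.
\label{cl:shapes}
\end{claim}

\begin{proof}
Apply Claim~\ref{cl:partition} with $r=\lceil\sqrt k\rceil$. If $V_i$ has $r_i\leq2r$ marked vertices, their bags cover at least $r_i(k-R)-7R\binom{r_i}2\geq r_i(k-R-7Rr)$ vertices of $S$. All but $|Z_i|$ of these lie in $V_i$. Summing over $i$ gives the first assertion.

Order the vertices so that parents precede children. A large vertex is preceded by at least $k-R-1$ vertices of its cluster. So there are at most $(R+3)m$ large vertices, and they include all leaves of the skeleton.

Partition $S$ into descending paths, one for each leaf. The identity $|K_{v^-}\setminus K_v|=|K_{v^-}|-|K_v|+1$ telescopes along each path, so
$$
\sum_{v\in S}|K_{v^-}\setminus K_v|\leq\sigma+(k+2)(R+3)m\leq3R\sigma.
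$$
To describe the skeleton up to relabelling, choose a rooted plane tree in at most $4^\sigma$ ways. Then go through its vertices $v$ in depth-first order and list the positions in $K_{v^-}$ of the elements of $K_{v^-}\setminus K_v$. With separators, this is a word of length at most $4R\sigma$ in $k+3$ letters. Finally, $4^\sigma(k+4)^{4R\sigma}\leq e^{R^2\sigma}$, since $\ln k=o(R)$.
\end{proof}

The next claim shows that vertices of $S$ and $B$ contribute fewer than $s$ edges on average.

\begin{claim}
Whp, for every $T$,
$$
\sum_{v\in S\cup B}d(v)\leq(1+o(1))\ell\sigma+(s-2\lambda)|B|+O(n/\ell).
$$
\label{cl:SB}
\end{claim}

\begin{proof}
Consider any admissible skeleton and any extension of its tree to an additional set $B\subset[n]\setminus S$. Keep the prescribed bags on $S$, and define the bags on $B$ by~\eqref{eq:bags}. Let $\Xi$ be the sum, over all these choices, of
$$
\mathbf 1[H[S]\subset G_n]\cdot\frac{b^{e(H[S])}}{n^\sigma e^{2R^2\sigma}}\cdot
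\prod_{v\in B}\frac{z^{d(v)}}{n\ell M^{|K_{v^-}|}}.
$$
Expose $G_n[S]$, and then the vertices of $B$ one at a time, parents first. Given the past, $d(v)\sim\Bin(|K_{v^-}|,p)$, so $z^{d(v)}$ has conditional mean $M^{|K_{v^-}|}$. Each vertex of $B$ has at most $n$ possible parents. By Claim~\ref{cl:shapes},
$$
\EE\,\Xi\leq\sum_{\sigma\geq0}e^{-R^2\sigma}\sum_{j\geq0}\binom nj\ell^{-j}\leq2e^{n/\ell}.
$$
So whp every term of $\Xi$ is at most $e^{2n/\ell}$.

Now take any $T$ with its sets $S$ and $B$, and put
$$
D_S=\sum_{v\in S}d(v)-\sigma\left(\ell+\frac{2R^2}{\ln b}\right),\qquad
D_B=\sum_{v\in B}\left(d(v)-\log_z\bigl(n\ell M^{|K_{v^-}|}\bigr)\right).
$$
The terms of $\Xi$ for the empty extension and for the extension by $B$ give
$$
D_S\ln b\leq2n/\ell,\qquad D_S\ln b+D_B\ln z\leq2n/\ell.
$$
Since $z>b$, a positive combination of these inequalities gives $D_S+D_B\leq O(n/\ell)$.

If a vertex of $B$ has a large parent, then it has a child. This child lies in $B$ and its parent is not large. So at least half of the vertices of $B$ have a parent that is not large, and $\sum_{v\in B}|K_{v^-}|\leq(k+1-R/2)|B|$. It remains to note that
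$$
\log_z\bigl(n\ell M^{k+1-R/2}\bigr)=s+O(\lambda)-\tfrac R2\log_zM\leq s-2\lambda.\qedhere
$$
\end{proof}

We turn to $L$. Given a skeleton and $v\notin U$, let $Y_v$ be the maximum, over all clusters $Q$, of the clique number of $H[Q\cap\Gamma(v)]$ (zero if $m=0$). Then $d(v)\leq Y_v$ for $v\in L$.

Let $Y$ be defined in the same way, with a new $p$-random set in place of $\Gamma(v)$. In probabilities and expectations involving $Y$, the skeleton is held fixed. By Claim~\ref{cl:bin},
\begin{equation}
\PP(Y\geq t)=O(xz^{s-t})\quad\text{for all }t\geq1.
\label{eq:tail}
\end{equation}

\begin{claim}
Let $\phi=\phi_n$ be a deterministic function with $|\phi(y)|\leq\lambda+\max\{y-s,0\}$. Whp, for every $T$,
$$
\sum_{v\notin U}\phi(Y_v)=n\,\EE\phi(Y)+o(n+\ell\sigma).
$$
\label{cl:LLN}
\end{claim}

\begin{proof}
Since $x\leq n/N=O(\ell^2)$, \eqref{eq:tail} shows that $\phi(Y)/\lambda$ has uniformly exponentially decaying tails. Therefore
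$$
\EE\exp\left(\pm(\phi(Y)-\EE\phi(Y))/\sqrt\ell\right)\leq\exp\left(O(\lambda^2/\ell)\right).
$$
For a fixed admissible skeleton, the $Y_v$ are independent copies of $Y$, independent of $G_n[U]$. So the sum deviates from its mean by more than
$$
\sqrt\ell\left(3R^2\sigma+n\lambda^3/\ell\right)=o(n+\ell\sigma)
$$
with probability at most $2\exp(-3R^2\sigma-n/\ell)$.

This event depends only on the unlabelled skeleton and the labels of the vertices of $U$. The graph $H[U]$ has minimum degree at least $k-R-1$. So the expected number of labellings of $U$ with $H[U]\subset G_n$ is at most
$$
\left(np^{(k-R-1)/2}\right)^{|U|}\leq e^{O(R)|U|}\leq e^{R^2\sigma}.
$$
By Claim~\ref{cl:shapes}, the union bound applies. Finally, the mean of the sum differs from $n\,\EE\phi(Y)$ by $O(\lambda\sigma)$.
\end{proof}

\begin{claim}
Fix $C,J>0$. Whp, for every $T$ with $0<x\leq C$ and every integer $t$ with $|t-s|\leq J$,
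$$
\PP(Y<t)\geq\exp\left(-W(x)z^{s-t}\right)-o(1).
$$
\label{cl:law}
\end{claim}

\begin{proof}
For finite $a$, let $m_a$ be the number of clusters that are $a$-sets. We first show that, for each fixed $a$, whp
\begin{equation}
m_a\leq\min\{m,f_a\}+o(N)\quad\text{for all }T\text{ with }x\leq C.
\label{eq:ma}
\end{equation}
If $\nu_a=o(N)$, this follows from Markov's inequality. If $\nu_a\gg N$, it holds since $f_a\gg N$.

Let $\nu_a=\Theta(N)$. Apply Claim~\ref{cl:partition} with $r=k^3$. By Claim~\ref{cl:forests}.2(b), after deleting $o(N)+k\sum|Z_i|=o(N)$ of the $m_a$ clusters, we get a linear family that avoids $\bigcup Z_i$. A bag that avoids $\bigcup Z_i$ lies in one part $V_i$, and the bags that make up a cluster pairwise intersect. So each component of our family lies in one part. Every cluster contains its own marked vertex, hence each component has at most $2k^3$ members. Now~\eqref{eq:ma} follows from Claim~\ref{cl:forests}.2(c).

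Let $Q$ be a cluster with $k+1$ vertices that is not an $a$-set. Then either the non-edges of the chordal graph $H[Q]$ do not form a star, or $H[Q]$ is contained in a copy of $F_{a+1}$. Thus, by Claim~\ref{cl:bin}, for every fixed $A$ and every cluster $Q$ with at most $k+1$ vertices,
$$
P_{H[Q]}(t)\leq\Bigl(w_A+\sum_{a<A}(w_a-w_{a+1})\mathbf 1[Q\text{ is an $a$-set}]+o(1)\Bigr)\frac{z^{s-t}}N.
$$
At most $\sqrt n$ clusters have $k+2$ vertices, and they contribute $o(1)$ in total. Sum over $Q$, use~\eqref{eq:ma} and~\eqref{eq:W}, and let $A$ tend to infinity slowly. We get $\sum_QP_{H[Q]}(t)\leq(W(x)+o(1))z^{s-t}$, where each summand is $o(1)$. By Harris's inequality, $\PP(Y<t)\geq\prod_Q(1-P_{H[Q]}(t))$, and the claim follows.
\end{proof}

Now let $T$ be optimal, and let $\phi(y)=\max\{y-s,-\lambda\}$. Then
$$
\sum_{v\in L}(d(v)-s)\leq\sum_{v\notin U}\phi(Y_v)+\lambda(|B|+\sigma).
$$
Since $s\sim\gamma\ell$, Claims~\ref{cl:SB} and~\ref{cl:LLN} give that whp
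\begin{equation}
\frac{X_n}n\leq s+\EE\phi(Y)-(1-o(1))\frac{(\gamma-1)\ell\sigma}{n}-\frac{\lambda|B|}n+o(1).
\label{eq:master}
\end{equation}
Here $(\gamma-1)\ell\sigma/n\geq(1-o(1))x$ by Claim~\ref{cl:shapes}, and $\EE\phi(Y)\leq\log_z(x+z^{-\lambda})+O(1)$ by~\eqref{eq:tail}. We already know that whp $X_n/n\geq s-O(1)$. So whp $x$ is bounded away from $0$ and $\infty$, $\sigma=O(n/\ell)$, and $|B|=O(n/\lambda)$. Enlarging $[x_0,x_1]$ if necessary, we get that whp
\begin{equation}
x\in[x_0,x_1],\qquad|L|=n-o(n).
\label{eq:structure}
\end{equation}
Compare Claim~\ref{cl:law} with~\eqref{eq:psi}, use~\eqref{eq:tail} for $t>s+J$, and let $J$ tend to infinity slowly. This gives
$$
s+\EE\phi(Y)\leq\EE\max\{Y,\lceil s-J\rceil\}\leq\psi(W(x))+o(1).
$$
By~\eqref{eq:master}, whp
\begin{equation}
X_n/n\leq\psi(W(x))-x+o(1)\leq\Phi_n+o(1).
\label{eq:final}
\end{equation}
Theorem~\ref{th:main} is proved.

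\section{Non-concentration: proof of Theorem~\ref{th:non}}
\label{sc:non}

Following~\cite{Heckel,HR}, we compare $G_n$ with a slightly larger random graph in which some cliques are planted. If all intervals $I_n$ were short, this comparison would make $X_n$ grow faster than Theorem~\ref{th:main} allows.

Fix a small $\delta=\delta(p)\in(0,x_0/6)$, and let $h\to\infty$. Let $n_1$ be the least $n\geq h$ with $\mu_h\geq\delta N$, and let $n_2=\lfloor(1+1/h)n_1\rfloor$. All values of $n$ in this section lie in $[n_1,n_2]$. In this range $k=h-1$, $\delta N/2\leq\mu_h\leq3\delta N$, and $s$ varies by $o(1)$.

We have $f_0\leq3\delta N$. Since $\nu_1\gg N$, we also have $f_a\geq f_1\gg N$ for all $a\geq1$. Therefore
\begin{equation}
W(x)=w_1x+(M-w_1)f_0/N\quad\text{for }x\in[x_0/2,2x_1].
\label{eq:affine}
\end{equation}
It follows that
\begin{equation}
\Phi_n=\Phi_{n_1}+O(\delta)+o(1),
\label{eq:flat}
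\end{equation}
where the implicit constant does not depend on $\delta$.

Let $j=\lfloor\sqrt{\delta N}/10\rfloor$, with $N$ evaluated at $n_1$. Obtain $G_n^+$ from $G_n$ by adding $j$ disjoint $h$-cliques on new vertices, and making every other new pair an edge independently with probability $p$. Let $X_n^+$ be the maximum size of a chordal subgraph of $G_n^+$.

\begin{claim}
There is $\eta=\eta(p)>0$, independent of $\delta$, such that whp $X_n^+\geq X_n+(1+\eta)\gamma\ell hj$.
\label{cl:gain}
\end{claim}

\begin{proof}
Take an optimal tree $T$ for $G_n$, with the notation of Section~\ref{sc:ub}. By~\eqref{eq:final} and the lower bound, whp $\psi(W(x))-x$ is within $o(1)$ of its maximum. This function has a bounded second derivative on $[x_0/2,2x_1]$, so its derivative at $x$ is $o(1)$. By~\eqref{eq:affine},
$$
\psi'(W(x))=1/w_1+o(1).
$$
Fix $J$. Apply Claim~\ref{cl:LLN} with $\phi(y)=\mathbf 1[y<t]$, together with Claim~\ref{cl:law} and~\eqref{eq:structure}. Whp, for every integer $t$ with $|t-s|\leq J$, at least $n\exp(-W(x)z^{s-t})-o(n)$ vertices $v\in L$ have $d(v)<t$. Condition on such a graph $G_n$.

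For $v\in L$, let $Y_v^+$ be the maximum number of neighbours of $v$ in a new clique. These variables are independent, and $\PP(Y^+_v\geq t)\sim jMz^{s-t}/N$ by Claim~\ref{cl:bin}.

Add the new cliques to $H(T)$. Whenever $v\in L$ has $Y_v^+>d(v)$, replace the edges at $v$ by $Y_v^+$ edges to a new clique. The graph remains chordal, since the vertices of $L$ are leaves of $T$. The replacements gain at least
$$
\sum_{|t-s|\leq J}\bigl|\{v\in L:\ d(v)<t\leq Y_v^+\}\bigr|
$$
edges. Each summand is binomial with mean tending to infinity. Let $J$ tend to infinity slowly and use~\eqref{eq:psi}. We get that whp
$$
X_n^+-X_n\geq j\binom h2+\frac{jMn}{N}\bigl(\psi'(W(x))-o(1)\bigr)
=\ell hj\left(1+(\gamma-1)\frac M{w_1}-o(1)\right).
$$
The claim follows, because $M=w_0>w_1$.
\end{proof}

\begin{claim}
If $\delta$ is small enough and $n'=n+hj\leq n_2$, then the total variation distance between $X_n^+$ and $X_{n'}$ is at most $0.2$.
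\label{cl:TV}
\end{claim}

\begin{proof}
Let $Z$ count the $h$-cliques in $G_{n'}$. By~\eqref{eq:Delta}, $\mathrm{Var}\,Z\leq(1+o(1))\EE Z$. Turning a uniformly random $h$-element set into a clique gives a distribution with density $Z/\EE Z$ with respect to $G(n',p)$. Its distance from $G(n',p)$ is $\frac12\EE|Z/\EE Z-1|\leq0.1/j$.

Applying the same random operation to two distributions does not increase their distance. So $j$ independent plantings move $G(n',p)$ by at most $0.1$. The planted sets fail to be disjoint with probability at most $j^2h^2/n=O(\delta)<0.1$. Given that they are disjoint, the graph is distributed as $G_n^+$ up to relabelling.
\end{proof}

Suppose that $I_n$ has length at most $\eta\gamma\ell hj/2$ for all $n\in[n_1,n_2]$. By the two claims, with positive probability we have $X_n\in I_n$, $X_n^+\in I_{n+hj}$, and the inequality of Claim~\ref{cl:gain}. Hence
$$
\inf I_{n+hj}\geq\inf I_n+(1+\eta/2-o(1))\gamma\ell hj
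$$
whenever $n+hj\leq n_2$. Let $n_3$ be the last term of $n_1,n_1+hj,n_1+2hj,\ldots$ that does not exceed $n_2$. Then $\ell(n_3-n_1)\sim n_1/2$, and summing gives
$$
\inf I_{n_3}-\inf I_{n_1}\geq(1+\eta/2-o(1))\gamma n_1/2.
$$
On the other hand, Theorem~\ref{th:main} implies $\inf I_n=n\Phi_n+o(n)$. So, by~\eqref{eq:flat},
$$
\inf I_{n_3}-\inf I_{n_1}=(1+O(\delta)+o(1))\gamma n_1/2.
$$
For small $\delta$ this is a contradiction. Thus, for every large $h$, some $I_n$ with $n\in[n_1,n_2]$ has length greater than $\eta\gamma\ell hj/2=\Theta(\sqrt n\ln n)$. This proves Theorem~\ref{th:non}.

\section{Concluding remarks}
\label{sc:remarks}

The error term in Theorem~\ref{th:second} cannot be refined to $c'n+o(n)$ with a constant $c'$. For large $h$, choose $n$ with $\mu_h\sim ne^{-\sqrt{\ln n}}$ and $n'$ with $\mu_h\sim n'/2$. Then $n'\sim n$, the two values of $k$ agree, and those of $s$ differ by $o(1)$. For bounded $x$, we have $W(x)=x+o(1)$ at $n$, while $W(x)=Mx$ at $n'$ by Claim~\ref{cl:forests}.1. So $\Phi_{n'}-\Phi_n$ is bounded away from zero.

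The only non-explicit ingredient of $\Phi_n$ is $f_a/N$ in the narrow ranges of $n$ where $\nu_a=\Theta(N)$. There, a member of the random hypergraph meets a bounded number of others on average. The problem then resembles that of the largest induced forest in a sparse random graph, and we do not have a closed formula.

We have not determined the true order of the fluctuations of $X_n$. Theorems~\ref{th:main} and~\ref{th:non} leave a gap between $\sqrt n\ln n$ (for infinitely many $n$) and $o(n)$. We conjecture that $X_n$ is always concentrated in an interval of length $n^{1/2+o(1)}$. The usual martingale arguments do not apply directly, because deleting one edge from a chordal graph may force the deletion of many others.

\end{document}
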